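\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FQ}{\mathbb{F}_q}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

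\title{Most runners are lonely in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Rimani\'c conjectured that, among at most $1+q+\cdots+q^k$ runners with distinct speeds in $\FQ[T]$, each runner is at some time at distance at least $q^{-k}$ from the rest. We treat a fixed large field and arbitrarily many runners. For odd $q$ we prove that, whatever the speeds, the conclusion holds for all but a proportion $O(1/q)$ of the runners. In particular, the weak lonely runner conjecture is true over these fields. We also prove the conjecture, and classify the extremal sets, when one per cent of the speeds relative to the given runner have degree at most $k+c\min\{k,q^{1/5}\}$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{lonely runner conjecture} (LRC) goes back to Wills \cite{Wi67} and Cusick \cite{Cu73}. Suppose that $m$ runners set off together around a circle of length one, with distinct constant speeds. The conjecture predicts that each of them is, at some moment, at distance at least $1/m$ from all the others. It has now been verified for up to fifteen runners \cite{Al26}, and we refer to \cite{PS24} for a survey.

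For large $m$ the problem has been approached in three ways. One may settle for a smaller distance. The union bound gives about $1/(2m)$, which was improved by Tao \cite{Ta18} and Bedert \cite{Be25}. Hu and Jing gained a constant factor, and subsequent work has reached $0.561/m$; see \cite[\S1.1]{Pe26} for an account. One may instead restrict the speeds. With one runner held still, Tao \cite{Ta18} proved the conjecture for positive integer speeds up to $1.2(m-1)$. After work of Bohman and Peng \cite{BP22} and of Pomerance \cite{Po22}, this range has recently been extended to $(2+\eps)m$, for a small $\eps>0$ and large $m$, by Peng \cite{Pe26} and by Dumitru and Nacu \cite{DN26}, among others. Finally, one may ask for fewer lonely runners. The \emph{weak lonely runner conjecture}, attributed to Spencer, asserts that at least one of the runners becomes lonely. To our knowledge even this is open; there are partial results in \cite{CG08, PS16}.

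In this article we consider the last two questions over function fields, always with the full conjectured distance.

\subsection{Function fields}

We work in the setting of Chow and Rimani\'c \cite{CR19}. Let $q$ be a prime power. Speeds are polynomials in $\FQ[T]$, and times are elements of $\TT=T^{-1}\FQ[[T^{-1}]]$. For $\xi\in\FQ((T^{-1}))$ we put $|\xi|=q^{-i}$, where $i$ is the least positive integer such that $T^{-i}$ has a non-zero coefficient in $\xi$, and $|\xi|=0$ if there is none. The loneliness of a finite set $\cF$ of non-zero polynomials is
\[
\delta(\cF)=\sup_{\alpha\in\TT}\min_{f\in\cF}|\alpha f|.
\]
Throughout, we write
\[
\theta_k=1+q+\cdots+q^k.
\]

\begin{conj}[\cite{CR19}]\label{conj}
If $1\le|\cF|<\theta_k$, then $\delta(\cF)\ge q^{-k}$.
\end{conj}

The condition $|\alpha f|<q^{-k}$ amounts to $k$ linear equations in $f$. Hence the $\theta_k$ monic elements of any $(k+1)$-dimensional space of polynomials have loneliness less than $q^{-k}$. We call such a set \emph{linear}.

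To restore the symmetry between the runners, let $\cR\subseteq\FQ[T]$ be a finite set of speeds. We say that $f\in\cR$ is \emph{$k$-lonely} if there exists $\alpha\in\TT$ such that
\[
|\alpha(g-f)|\ge q^{-k}\qquad\text{for all }g\in\cR\setminus\{f\}.
\]
Conjecture \ref{conj} says precisely that if $|\cR|\le\theta_k$ then every runner is $k$-lonely.

Chow and Rimani\'c obtained $\delta(\cF)\ge q^{-k}$ in three situations: when $|\cF|\le q^k$, by the union bound; when $|\cF|<\theta_k$ and all degrees are at most $q-O(1)$; and when $k=2$ and $|\cF|\le q^2+0.4877q-O(1)$. The counterpart of the classical problem with many runners is the case in which $q$ is fixed and $k$ is large. There the second result adds nothing to the first, as there are fewer than $q^k$ monic polynomials of degree less than $k$.

\subsection{Principal findings}

Our results hold for all $k\ge2$ as soon as $q$ exceeds an absolute constant $q_0$. (The union bound settles Conjecture \ref{conj} for $k=1$.) The first places no restriction on the speeds.

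\begin{thm}[Most runners are lonely]\label{most}
Let $q\ge q_0$ be odd, let $k\ge2$, and let $\cR\subseteq\FQ[T]$ satisfy $|\cR|\le\theta_k$. Then all but at most $200q^{k-1}$ of the runners are $k$-lonely.
\end{thm}

There are no exceptions at all unless $|\cR|>q^k$, so the proportion of exceptions is at most $200/q$. In particular we obtain the analogue of Spencer's conjecture.

\begin{cor}[Weak LRC in function fields]\label{weak}
Let $q\ge q_0$ be odd and let $k\ge2$. Every non-empty set of at most $\theta_k$ runners contains a $k$-lonely runner.
\end{cor}

Our second result allows no exceptions, and holds in every characteristic.

\begin{thm}[Speeds of linear size]\label{low}
There is an absolute constant $c>0$ such that the following holds for $q\ge q_0$ and $k\ge2$. Let $\cF$ be a non-empty set of at most $\theta_k$ monic polynomials, at least one per cent of which have degree at most
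\[
k+c\min\{k,q^{1/5}\}.
\]
Then either $\delta(\cF)\ge q^{-k}$ or $\cF$ is linear. In particular, Conjecture \ref{conj} holds for such sets.
\end{thm}

A polynomial of degree $k+n$ has absolute value $q^{k+n}$, which is about $q^n$ times the number of runners. Theorem \ref{low} thus corresponds to the results of \cite{Pe26, DN26}. For large $k$ their factor $2+\eps$ is replaced by roughly $q^{cq^{1/5}}$, and most of the speeds may be arbitrary.

We do not prove Conjecture \ref{conj} itself. Our argument does not remove the exceptional runners from Theorem \ref{most}, nor does it extend that theorem to even $q$ (see Remark \ref{even}). We make no claim about small fields.

\subsection{Methods}

As in \cite{CR19}, a runner who is never lonely gives rise to a covering of the space of times by subspaces. Their total measure is at most $1+1/(q-1)$, so the covering is nearly a partition. We study the \emph{cell} of runners that lie within distance $q^{-k}$ of ours at a random time. It has about $q$ members, and each $x\in\FQ$ provides a map from the cell to the plane $\FQ^2$.

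Correlations between pairs of runners, a familiar tool in the real problem \cite{PS16, Ta18}, force a certain amount of overlap in the covering. By using all the $q$ maps at once, we show that this overlap cannot be confined to unusually crowded cells. It then uses up so much of the available measure that, with probability at least $1/3$, our runner sees exactly one other runner in each non-vertical direction. Segre's product argument \cite{Se55}, in the form used by Bichara and Korchm\'aros \cite{BK82}, shows that few members of one cell can do this simultaneously when $q$ is odd. This gives Theorem \ref{most}.

For Theorem \ref{low} we first show that the set of speeds is almost linear, and then that it is exactly linear. This plan follows \cite{Pe26, DN26}, and the idea of working with a missing speed that has few small prime factors appears in \cite[Lemma 5.1]{Pe26}. The two steps themselves are carried out by different means. In the first, the times at which two given runners lie in the cell are parametrised by a binary form, and the presence of a third runner becomes a divisibility condition on that form.

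\subsection{Organisation}
In \S\ref{coverings} we establish the properties shared by all coverings of at most the conjectured size. In \S\ref{holes} we show that an almost linear covering of low degree is linear. We prove Theorem \ref{most} in \S\ref{odd} and Theorem \ref{low} in \S\ref{lowdegree}.

From now on $k\ge2$ and $q$ is sufficiently large. All implied constants are absolute, logarithms are natural, and
\[
\eps=\frac1{q-1},\qquad\text{so that}\qquad\theta_k<(1+\eps)q^k.
\]

\section{Small coverings}\label{coverings}

In this section we pass to the covering problem and record what first and second moments say about it.

Let $K=\FQ(T)$, let $\cP_{<j}$ be the space of polynomials of degree less than $j$, and put
\[
W=\cP_{<k},\qquad W'=\cP_{<k-1}.
\]
An element $\alpha\in\TT$ defines a linear functional on $\FQ[T]$, sending $g$ to the coefficient of $T^{-1}$ in $\alpha g$. Every functional arises in this way, and $|\alpha f|<q^{-k}$ if and only if the functional vanishes on $fW$. Since functionals extend from $\FQ[T]$ to $K$, we lose nothing by redefining a \emph{time} to be an $\FQ$-linear functional $\alpha$ on $K$. Times form a compact group, which we equip with Haar probability measure. The restriction of a random time to a finite-dimensional subspace of $K$ is uniformly distributed.

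For $f\in K^\times$ let
\[
\ker(f)=\{\alpha:\alpha(fW)=0\},
\]
a set of measure $q^{-k}$. A \emph{small covering} is a set $\cF\subseteq K^\times$ with $|\cF|\le\theta_k$ such that every time lies in $\ker(f)$ for some $f\in\cF$. Thus a set of at most $\theta_k$ non-zero polynomials has loneliness less than $q^{-k}$ if and only if it is a small covering. Multiplying a small covering by an element of $K^\times$ gives another one.

For the rest of the section, $\cF$ is a small covering. If $X(\alpha)$ counts the $f\in\cF$ with $\alpha\in\ker(f)$, then
\begin{equation}\label{excess}
X\ge1,\qquad\EE(X-1)\le\eps,\qquad|\cF|\ge q^k.
\end{equation}

Given $f,g\in K^\times$, write $g/f=a/b$ with $a,b$ coprime polynomials, and define the \emph{height} $\hgt(f,g)=\max\{\deg a,\deg b\}$. The polynomial solutions of $fw=gw'$ are $w=at$, $w'=bt$, so
\begin{equation}\label{meet}
f\cP_{<j}\cap g\cP_{<j}=fa\,\cP_{<j-\hgt(f,g)}.
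\end{equation}
In particular, if $\hgt(f,g)\ge k$ then the restrictions of a random time to $fW$ and $gW$ are independent.

\subsection{Valuations}

A \emph{place} $v$ is a monic irreducible polynomial or the symbol $\infty$. We write $\ord_v$ for the corresponding valuation, with $\ord_\infty=-\deg$. The place $\infty$ has degree one, and $\langle v\rangle=q^{\deg v}$.

\begin{lem}[Perturbing at one place]\label{shell}
Let $v$ be a place and $f\in\cF$. Let $\Omega_f$ be the set of $\alpha\in\ker(f)$ that lie in no $\ker(g)$ with $g\in\cF$ and $\ord_vg>\ord_vf$. Then
\[
\PP(\Omega_f)\le q^{-2k}\,\#\{g\in\cF:\ord_vg\le\ord_vf\}.
\]
\end{lem}

\begin{proof}
Put $d=\deg v$ and $K_i=\{r\in K:\ord_vr\ge i\}$, and let $i$ be the least value of $\ord_v$ on $fW$. Choose a non-zero functional on the $d$-dimensional space $K_i/K_{i+1}$ uniformly at random, independently of $\alpha$, and extend it to a time $\gamma$. If $\ord_vg>\ord_vf$ then $\gamma(gW)=0$. Hence for $\alpha\in\Omega_f$ the time $\alpha+\gamma$ lies in $\ker(g)$ for some $g\in\cF$ with $\ord_vg\le\ord_vf$.

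Fix such a $g$, and let $j$ be the dimension of $I=fW\cap gW$. Then
\[
\PP\bigl(\alpha\in\ker(f),\ \alpha+\gamma\in\ker(g)\bigr)=q^{j-2k}\,\PP\bigl(\gamma(I)=0\bigr).
\]
By \eqref{meet} we have $I=fa\,\cP_{<j}$, where $v\nmid a$ if $v$ is finite, and $\deg a=\hgt(f,g)$ if $v=\infty$. In both cases the image of $I$ in $K_i/K_{i+1}$ has dimension $\min\{j,d\}$. Therefore
\[
\PP\bigl(\gamma(I)=0\bigr)=\frac{q^{d-\min\{j,d\}}-1}{q^d-1}\le q^{-j},
\]
and the lemma follows on summing over $g$.
\end{proof}

Call $f\in\cF$ \emph{good} if $X=1$ on at least half of $\ker(f)$, and let $\cG$ be the set of good elements. No two of them are proportional over $\FQ$. Since $\EE(X\one_{X\ge2})\le2\eps$, we have
\begin{equation}\label{fewbad}
|\cF\setminus\cG|\le4\eps q^k.
\end{equation}

\begin{lem}[The typical valuation]\label{typical}
Let $v$ be a place. For $\nu\in\mathbb Z$ put
\[
\beta(\nu)=q^{-k}\,\#\{f\in\cF:\ord_vf<\nu\},
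\]
and let $\nu_v$ be the largest $\nu$ for which $\beta(\nu)\le2\eps$.
\begin{enumerate}[(i)]
\item The times that lie in no $\ker(f)$ with $f\in\cF$ and $\ord_vf\ge\nu$ have measure at most $\beta(\nu)^2$.
\item At most $3\eps q^k$ elements $f\in\cF$ have $\ord_vf>\nu_v$.
\item Every $f\in\cG$ has $\ord_vf\ge\nu_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a time as in (i), choose $f$ of largest valuation among the elements covering it. Then the time lies in $\Omega_f$ and $\ord_vf<\nu$, so (i) follows from Lemma \ref{shell}. Writing $\beta=\beta(\nu)$, we deduce that $1\le(1+\eps-\beta)+\beta^2$, that is, $\beta(1-\beta)\le\eps$. Thus $\beta\le2\eps$ or $\beta\ge1-2\eps$, and taking $\nu=\nu_v+1$ gives (ii). If $\ord_vf<\nu_v$ then Lemma \ref{shell} gives $\PP(\Omega_f)\le2\eps q^{-k}$, so $f$ is not good.
\end{proof}

We \emph{normalise} $\cF$ by dividing it by $\prod_{v\ne\infty}v^{\nu_v}$. Afterwards $\nu_v=0$ at every finite place, and $\cG$ consists of polynomials of degree at most $D=-\nu_\infty$. As $|\cG|>\theta_{k-1}$, we have $D\ge k$. We write
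\[
D=k+n,
\]
and call $n$ the \emph{surplus} of $\cF$.

It is convenient to identify the polynomials of degree at most $j$ with the space $H_j$ of binary forms of degree $j$ in $T$ and $U$. Places then become irreducible forms, with $\infty$ corresponding to $U$. Elements of $\cG$ will be regarded as forms of degree $D$, so that
\[
\hgt(f,g)=D-\deg\gcd(f,g)\qquad(f,g\in\cG).
\]
By Lemma \ref{typical}(ii), each place divides a proportion $O(1/q)$ of them.

\begin{lem}[Common factors]\label{gcd}
If $f$ and $g$ are independent and uniformly random in $\cG$, then
\[
\EE\deg\gcd(f,g)\ll n/q+q^{-1/2}.
\]
In particular, if $n\ge1$ then $\hgt(f,g)>k+n/2$ with probability $1-O(q^{-1/2})$.
\end{lem}

\begin{proof}
Let $m_v$ be the multiplicity of $v$ in $f$, and let $e_v=\EE m_v$. The place $v$ contributes at most $e_v\PP(m_v>0)\deg v$ to the expectation. The places with $e_v\le\langle v\rangle^{-3/4}$ therefore contribute at most
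\[
\sum_v\langle v\rangle^{-3/2}\deg v\ll q^{-1/2}.
\]
Call the remaining places heavy. They contribute $O(A/q)$, where
\[
A=\sum_{v\text{ heavy}}e_v\deg v.
\]

Among distributions on the non-negative integers with a given mean, the geometric one has the largest entropy. So for heavy $v$ the entropy of $m_v$ is at most
\[
e_v\bigl(1+\log(1+1/e_v)\bigr)\le\tfrac45e_v\deg v\,\log q.
\]
Once the heavy multiplicities are known, there are at most $q^{D+1-s}$ possibilities for $f$, where $s=\sum_{v\text{ heavy}}m_v\deg v$ has mean $A$. By subadditivity of entropy,
\[
(k-1)\log q\le\log|\cG|\le\bigl(\tfrac45A+D+1-A\bigr)\log q.
\]
Hence $A\le5(n+2)$, which proves the first assertion. The second follows from Markov's inequality.
\end{proof}

\subsection{Cells}

The \emph{cell} at time $\alpha$ is
\[
L(\alpha)=\{f\in\cF:\alpha(fW')=0\},
\]
and we write $M=|L(\alpha)|$. For $x\in\FQ$, let $\ord_x$ and $\nu_x$ refer to the place $T-x$. To each $f\in L(\alpha)$ with $\ord_xf\ge\nu_x$ we attach the vector
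\begin{equation}\label{vector}
z_x(f)=\left(\frac{f}{(T-x)^{\nu_x}}\bigg|_{T=x},\ \alpha\Bigl(\frac f{T-x}\Bigr)\right)\in\FQ^2.
\end{equation}
If $\ord_xf=\nu_x$ then the first coordinate is non-zero, and we call the second coordinate divided by the first the \emph{slope} of $f$ at $x$. Let $d_x$ be the number of distinct slopes, and let $d_x+E_x$ be the number of members of the cell that have a slope.

These definitions do not require $\cF$ to be normalised. Replacing $\cF$ by $r\cF$ and $\alpha$ by $\alpha(\,\cdot\,/r)$ merely multiplies all the first coordinates in \eqref{vector} by the same non-zero constant.

\begin{lem}[Slopes]\label{slopes}
Let $x\in\FQ$. With probability $1-O(1/q)$ we have $d_x=q$ and none of the vectors $z_x(f)$ is zero. Moreover
\[
\EE(q-d_x)\ll1\qquad\text{and}\qquad\EE E_x\le q\eps.
\]
\end{lem}

\begin{proof}
Let $\beta q^k$ and $pq^k$ be the numbers of $f\in\cF$ with $\ord_xf<\nu_x$ and $\ord_xf>\nu_x$ respectively, so that $\beta\le2\eps$ and $p\le3\eps$. Note that
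\[
\frac W{T-x}=W'\oplus\frac{\FQ}{T-x}.
\]
Hence the probability that some $z_x(f)$ is zero is at most $p$.

Let $\gamma(r)$ be the coefficient of $(T-x)^{\nu_x-1}$ in the Laurent expansion of $r$ at $x$. For each $s\in\FQ$, the time
\[
r\longmapsto(\alpha-s\gamma)\Bigl(\frac r{T-x}\Bigr)
\]
is uniformly distributed. When $\ord_xf\ge\nu_x$, this time lies in $\ker(f)$ if and only if $f\in L(\alpha)$ and $z_x(f)$ is a multiple of $(1,s)$. By Lemma \ref{typical}(i), the probability that no vector is zero and $s$ is not a slope is at most $\beta^2$. Summing over $s$ gives the first assertion, together with
\[
\EE(q-d_x)\le q(\beta^2+p)\ll1.
\]
Finally $\EE(d_x+E_x)\le q(1+\eps-\beta-p)$, so $\EE E_x\le q(\eps-\beta+\beta^2)\le q\eps$.
\end{proof}

Let $\Pi$ be the number of ordered pairs $(f,g)$ in the cell with $\hgt(f,g)\ge k$. The next lemma says that crowded cells account for few of these pairs.

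\begin{lem}[Crowded cells]\label{crowded}
We have $\EE|M-q|\ll1$ and $\EE(\Pi\one_{M>2q})\ll q$.
\end{lem}

\begin{proof}
Fix any $x\in\FQ$. The first bound follows from $M\ge d_x$, $\EE M\le q(1+\eps)$ and Lemma \ref{slopes}.

Suppose that $f,g\in L(\alpha)$ have slopes at $x$, and that $\hgt(f,g)<k$. Then $af=bg$ for some $a,b\in W$ with $a(x)b(x)\ne0$. As $(a-a(x))/(T-x)$ lies in $W'$, and likewise for $b$, we find that $a(x)z_x(f)=b(x)z_x(g)$. So the two slopes are equal. It follows that $\Pi\ge d_x(d_x-1)$, whence
\[
\EE(q^2-\Pi)_+\le q+2q\,\EE(q-d_x)\ll q.
\]
On the other hand, \eqref{meet} gives $\EE\Pi\le|\cF|^2q^{-2(k-1)}\le q^2+O(q)$. Therefore $\EE(\Pi-q^2)_+\ll q$, and
\[
\EE(\Pi\one_{M>2q})\le q^2\,\PP(M>2q)+\EE(\Pi-q^2)_+\ll q.\qedhere
\]
\end{proof}

\section{Filling in the holes}\label{holes}

In this section we show that a few elements of a linear set of low degree cannot be traded for other speeds, however the latter are chosen. Given a finite-dimensional subspace $V\le K$ and a small covering $\cF$, a \emph{hole} is a one-dimensional subspace of $V$ that contains no element of $\cF$.

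\begin{prop}[Almost linear implies linear]\label{exact}
There is an absolute constant $\rho_0>0$ such that the following holds. Let $D=k+n$ with $0\le n\le q^{1/2}$, and let $V\le H_D$ have dimension $k+1$. If a small covering $\cF$ leaves at most $\rho_0q^k$ holes in $V$, then it leaves none. In that case $\cF$ consists of one generator of each one-dimensional subspace of $V$, and $|\cF|=\theta_k$.
\end{prop}

We begin by describing $\ker(f)$ as a product over places. For $i\ge0$ put
\[
J_{v,i}=v^{-i}\cP_{<i\deg v}\quad(v\ne\infty),\qquad J_{\infty,i}=T^k\cP_{<i},
\]
and let $J_v=\bigcup_iJ_{v,i}$. By partial fractions, $K=W\oplus\bigoplus_vJ_v$. So if $\alpha$ is uniformly random in $\ker(f)$, then its restrictions to the spaces $fJ_v$ are independent and uniform. We call these the \emph{components} of $\alpha$. The \emph{depth} $t_v$ is the supremum of those $i$ for which $\alpha(fJ_{v,i})=0$, so that $t_v\ge i$ with probability $\langle v\rangle^{-i}$.

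Let $g\in K^\times$, and let $b_v\ge0$ be the order of the pole of $g/f$ at $v$. Then $\sum_vb_v\deg v=\hgt(f,g)$ and
\[
W+(g/f)W\subseteq W\oplus\bigoplus_vJ_{v,b_v}.
\]
Thus whether $\alpha\in\ker(g)$ depends only on the components at the poles of $g/f$. If $\hgt(f,g)\le k$ then the two sides have the same dimension, by \eqref{meet}, and so
\begin{equation}\label{depth}
\alpha\in\ker(g)\iff t_v\ge b_v\text{ for all }v.
\end{equation}

Now let $f$ be a non-zero element of $V$, regarded as a form of degree $D$, and put
\[
\kappa(f)=\prod_{v\mid f}\bigl(1-\langle v\rangle^{-1}\bigr).
\]
Let $A_f$ be the set of $\alpha\in\ker(f)$ such that $t_v=0$ for all $v\mid f$, and $\alpha\notin\ker(g)$ for all $g\in V\setminus\FQ f$. These conditions involve only the components at places dividing $f$.

\begin{lem}[Private times]\label{private}
We have $\PP(A_f)\ge\frac12\kappa(f)q^{-k}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{exact}, assuming Lemma \ref{private}]
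Let $\cS$ consist of one generator of each hole, and suppose that $|\cS|=\rho q^k$ with $0<\rho\le\rho_0$. Put $\cE=\cF\setminus V$. As $|\cF|\le\theta_k$, we have $|\cE|\le|\cS|$.

We first bound $\kappa$ from below on half of $\cS$. Let $j$ be the least positive integer with $q^j\ge\log(1/\rho)$, put $\Lambda=q^{j+1}$, and let
\[
s(f)=\sum_{v\mid f,\ \deg v>j}\langle v\rangle^{-1}.
\]
A form of degree $d$ divides a random non-zero $f\in H_D$ with probability at most $q^{-d}$. Hence the mean of $e^{\Lambda s(f)}$ over such $f$ is at most
\[
\prod_{\deg v>j}\Bigl(1+\frac{e^{\Lambda/\langle v\rangle}-1}{\langle v\rangle}\Bigr)\le\exp\Bigl(2\Lambda\sum_{\deg v>j}\langle v\rangle^{-2}\Bigr)\le e^4.
\]
Up to scalars, the number of $f$ with $s(f)>1$ is therefore at most $e^{4-\Lambda}\theta_D$. This is at most $\rho q^k/2$, since $\Lambda\ge\log(1/\rho)+q(q-1)$ and $n\le q^{1/2}$. The sum of $\langle v\rangle^{-1}$ over the places of degree at most $j$ is at most $\log j+O(1)$. Consequently, at least half of the elements of $\cS$ satisfy
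\begin{equation}\label{kappa}
\kappa(f)\ge1/y,\qquad\text{where }y\ll\log\log(1/\rho).
\end{equation}

Say that $g\in\cE$ is \emph{near} $f\in\cS$ if $\hgt(f,g)<k$ and $g/f$ has no pole at a place dividing $f$. In that case $\hgt(f,g)\ge1$, and by \eqref{depth} and the independence of the components,
\[
\PP\bigl(A_f\cap\ker(g)\bigr)=q^{-\hgt(f,g)}\PP(A_f).
\]
Let $w(f)$ be the sum of $q^{-\hgt(f,g)}$ over all $g$ near $f$. The sets $A_f$, $f\in\cS$, are disjoint, so
\[
\sum_{f\in\cS}w(f)\PP(A_f)\le|\cE|q^{-k}\le|\cS|q^{-k}.
\]
By Lemma \ref{private}, some $f\in\cS$ satisfies both \eqref{kappa} and $w(f)\le4y$. Fix it.

Harris's inequality \cite{Ha60} states that decreasing events in independent real random variables are positively correlated. We apply it to the depths at the places not dividing $f$. By \eqref{depth}, the proportion of $A_f$ that is covered by no $g$ near $f$ is at least
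\[
\prod_{g\text{ near }f}\bigl(1-q^{-\hgt(f,g)}\bigr)\ge e^{-2w(f)}\ge e^{-8y}.
\]
No element of $\cF\cap V$ covers any point of $A_f$. By \eqref{depth}, neither does any $g\in\cE$ that has $\hgt(f,g)<k$ and is not near $f$. Each $g\in\cE$ with $\hgt(f,g)\ge k$ covers a subset of $\ker(f)$ of measure $q^{-2k}$. As $\cF$ is a covering, we conclude that
\[
\frac{e^{-8y}}{2y}\le\rho.
\]
This contradicts the bound on $y$ in \eqref{kappa} if $\rho_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{private}]
The depths at the places dividing $f$ all vanish on a proportion $\kappa(f)$ of $\ker(f)$. We condition on this event, and show that $\alpha\in A_f$ with probability at least $1/2$. When $n=0$ this is immediate from \eqref{depth}, so suppose that $n\ge1$.

Let $U^m$ be the exact power of $U$ dividing $f$, and consider the $D$-dimensional algebra
\[
\cO=\FQ[T]/(f(T,1))\times\FQ[U]/(U^m).
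\]
We map forms to $\cO$ by $g\mapsto(g(T,1),g(1,U))$. This map is multiplicative. The ideals of $\cO$ are the $e\cO$ with $e\mid f$; the ideal $e\cO$ has codimension $\deg e$, and a form maps into it if and only if the form is divisible by $e$. By counting dimensions, $H_j$ embeds in $\cO$ when $j<D$, and maps onto $\cO/e\cO$ when $j\ge\deg e-1$.

The restriction of $\alpha\in\ker(f)$ to $H_{D+k-1}$ may thus be viewed as a functional on $\cO$. For $v\mid f$, we have $t_v\ge1$ if and only if this functional kills the minimal ideal $(f/v)\cO$. Let $\lambda$ be a functional on $\cO$ with kernel $H_{D-2}$. It kills no minimal ideal, since the multiples of $f/v$ in $H_{D-2}$ form a space of dimension only $\deg v-1$. So the pairing $(a,b)\mapsto\lambda(ab)$ is perfect, and our conditioning says that
\[
\alpha(a)=\lambda(u^{-1}a)\qquad(a\in\cO)
\]
for a uniformly random unit $u$.

The annihilator of $W=H_{k-1}$ under this pairing contains $H_{n-1}$, and equals it by dimension. Hence, for $g\in V$, we have $\alpha\in\ker(g)$ if and only if the image of $g$ lies in $uH_{n-1}$. The image $\overline V$ of $V$ in $\cO$ has dimension $k$. It follows that $\alpha\in A_f$ whenever the map of $n$-dimensional spaces
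\[
\phi_u:H_{n-1}\to\cO/\overline V,\qquad t\mapsto ut
\]
is injective. Its determinant $\Phi(u)$ is a polynomial of degree at most $n$ in the coordinates of $u$.

We claim that $\Phi$ is not the zero polynomial. Extend scalars to an algebraic closure, and choose a unit $u$ for which $\phi_u$ has the largest rank attained on $\cO$; this is possible as both conditions are open and non-empty. Suppose that $\phi_u(t)=0$ with $t\ne0$. For every $u'\in\cO$ the vector $\phi_{u'}(t)$ lies in the image of $\phi_u$, since otherwise $\phi_{u+su'}$ would have larger rank for all but finitely many scalars $s$. Thus
\[
t\cO\subseteq uH_{n-1}+\overline V.
\]
But $t\cO=e\cO$, where $e=\gcd(t,f)$ has degree less than $n$, so $uH_{n-1}$ maps onto $\cO/t\cO$. Hence $\phi_u$ is surjective, and therefore injective. This contradiction proves the claim.

In each local factor of $\cO$, choose coordinates such that the maximal ideal is defined by the vanishing of the first few. Each coordinate of a random unit then takes any given value with probability at most $1/(q-1)$, conditionally on the preceding coordinates. The usual inductive proof of the Schwartz--Zippel lemma uses nothing more, and it gives $\PP(\Phi(u)=0)\le n/(q-1)\le1/2$.
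\end{proof}

\begin{cor}\label{surplus}
A small covering with fewer than $\theta_k$ elements has surplus at least one.
\end{cor}

\begin{proof}
If the surplus is zero then $\cG\subseteq H_k$ after normalising. By \eqref{excess} and \eqref{fewbad} there are at most $5\eps q^k$ holes in $V=H_k$, and Proposition \ref{exact} applies.
\end{proof}

\section{Arbitrary speeds when $q$ is odd}\label{odd}

In this section we prove Theorem \ref{most}. Given a small covering, we say that a time $\alpha$ is \emph{perfect at $x\in\FQ$} if
\begin{itemize}
\item every element of $\FQ$ is the slope at $x$ of exactly one member of $L(\alpha)$;
\item none of the vectors $z_x(f)$ is zero;
\item at most $30$ members of $L(\alpha)$ have $\ord_xf>\nu_x$.
\end{itemize}

\begin{prop}[Perfect times are common]\label{perfect}
Let $\cF$ be a small covering with $|\cF|<\theta_k$. If $\alpha$ is a random time and $x$ is independent and uniform in $\FQ$, then $\alpha$ is perfect at $x$ with probability at least $1/3$.
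\end{prop}

We play this off against a fact from plane geometry. Given a finite multiset in $\FQ^2$, call one of its points a \emph{nucleus} if it has multiplicity one, and every non-vertical line through it contains exactly one further point, counted with multiplicity. The next lemma is a variant of the theorem of Bichara and Korchm\'aros \cite{BK82} on sets of $q+2$ points, and its proof is Segre's argument \cite{Se55}.

\begin{lem}[Nuclei]\label{nuclei}
If $q$ is odd, then the nuclei of a multiset lie on at most two vertical lines.
\end{lem}

\begin{proof}
Suppose that $P_1,P_2,P_3$ are nuclei on distinct vertical lines. They form a triangle whose sides contain no other point of the multiset. Choose projective coordinates in which the $P_i$ are the coordinate points and the vertical lines meet at $(1:1:1)$. Each remaining point of the multiset is $(y_1:y_2:y_3)$ with $y_1y_2y_3\ne0$.

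The ratio $y_2/y_3$ specifies the line joining this point to $P_1$, and equals $1$ for the vertical line. It therefore takes every value in $\FQ^\times\setminus\{1\}$ exactly once, so its product over the remaining points is $-1$. The same holds for $y_3/y_1$ and $y_1/y_2$. Multiplying the three products gives $1=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{most}, assuming Proposition \ref{perfect}]
Let $\cN$ be the set of runners that are not $k$-lonely, which we may suppose to be non-empty. For $f\in\cN$, the set
\[
\cF_f=\{g-f:g\in\cR\setminus\{f\}\}
\]
is a small covering with fewer than $\theta_k$ elements.

Fix $x\in\FQ$, and write $\nu_x(f)$ for the integer that Lemma \ref{typical} attaches to $\cF_f$ at the place $T-x$. Let $f_0\in\cN$ maximise it, put $\nu=\nu_x(f_0)$, and let
\[
\cR_x=\{g\in\cR:\ord_x(g-f_0)\ge\nu\}.
\]
Then $|\cR\setminus\cR_x|\le2\eps q^k$. For $f\in\cN\cap\cR_x$, the runners $g$ with $\ord_x(g-f)<\nu$ are exactly those outside $\cR_x$. Hence $\nu_x(f)\ge\nu$, and equality holds by the choice of $f_0$.

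Now fix a time $\alpha$. Partition $\cR_x$ into at most $q^{k-1}$ classes according to the values $\alpha(g),\alpha(Tg),\ldots,\alpha(T^{k-2}g)$, and turn each class into a multiset in $\FQ^2$ by means of the map
\[
g\longmapsto\left(\frac{g-f_0}{(T-x)^\nu}\bigg|_{T=x},\ \alpha\Bigl(\frac g{T-x}\Bigr)\right).
\]
For $f\in\cN\cap\cR_x$, the vectors \eqref{vector} of the covering $\cF_f$ are precisely the displacements from the image of $f$ to the images of the other members of its class. So if $\alpha$ is perfect at $x$ for $\cF_f$, then the image of $f$ is a nucleus whose vertical line carries at most $31$ points. By Lemma \ref{nuclei}, this happens for at most $62$ runners in each class.

Thus, for every $\alpha$ and $x$, the number of $f\in\cN$ for which $\alpha$ is perfect at $x$ is at most
\[
62q^{k-1}+2\eps q^k\le65q^{k-1}.
\]
By Proposition \ref{perfect}, the mean of this number is at least $|\cN|/3$. Hence $|\cN|\le195q^{k-1}$.
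\end{proof}

It remains to find the perfect times. The bound $\EE E_x\le q\eps$ of Lemma \ref{slopes} just fails to show that $E_x$ ever vanishes, since $q\eps>1$. We shall see that about half of this expectation, at least, is spent on values $E_x\ge2$.

\begin{proof}[Proof of Proposition \ref{perfect}]
Normalise $\cF$, and call $(f,g)\in\cG^2$ a \emph{distant pair} if $\hgt(f,g)>k$. By Corollary \ref{surplus} and Lemma \ref{gcd}, there are $(1+O(q^{-1/2}))q^{2k}$ distant pairs. The same estimate holds if, for any fixed $x$, we require that $f(x)g(x)\ne0$.

Fix a distant pair, and condition on the event $f,g\in L(\alpha)$, which has probability $q^{2-2k}$. If $f(x)g(x)\ne0$, then $f$ and $g$ have the same slope at $x$ if and only if $\alpha(r_x)=0$, where
\[
r_x=\frac{g(x)f-f(x)g}{T-x}.
\]
For two distinct such points $x$ and $x'$, the elements $r_x$ and $r_{x'}$ are linearly independent modulo $fW'+gW'$. Indeed, suppose that $sr_x+s'r_{x'}=fw+gw'$ with $s,s'\in\FQ$ and $w,w'\in W'$. Multiplying by $(T-x)(T-x')$ gives a relation $af=bg$ in which $a$ and $b$ have degree at most $k$, and
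\[
a=sg(x)(T-x')+s'g(x')(T-x)-w(T-x)(T-x').
\]
As $\hgt(f,g)>k$ we must have $a=0$, and evaluating at $x$ and $x'$ gives $s=s'=0$. The same argument shows that no single $r_x$ lies in $fW'+gW'$.

The events $\alpha(r_x)=0$ therefore have conditional probability $1/q$, and are pairwise independent. If $\omega(f,g)$ is the number of $x$ at which $f$ and $g$ have equal slopes, then the conditional mean of $\omega(f,g)^2$ is at most $2$.

Let $Z$ be the sum of $\omega(f,g)$ over the distant pairs in the cell. We have shown that
\[
\EE Z=\bigl(1+O(q^{-1/2})\bigr)q^2.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{crowded},
\[
\EE(Z\one_{M>2q})\le\Bigl(\EE\sum\omega(f,g)^2\Bigr)^{1/2}\bigl(\EE(\Pi\one_{M>2q})\bigr)^{1/2}\ll q^{3/2},
\]
where the sum is again over the distant pairs in the cell. Hence
\begin{equation}\label{collisions}
\EE(Z\one_{M\le2q})\ge q^2-O(q^{3/2}).
\end{equation}

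At a given $x$, the number of ordered pairs of distinct members of the cell with equal slopes is at most $E_x(E_x+1)$. If $M\le2q$ then $E_x\le2q-1$, and so
\[
E_x(E_x+1)\le2+(2q+1)(E_x-1)_+.
\]
Summing over $x$ and using \eqref{collisions}, we obtain
\[
\frac1q\sum_{x\in\FQ}\EE(E_x-1)_+\ge\frac12-O(q^{-1/2}).
\]
Since $\one_{E_x\ge1}=E_x-(E_x-1)_+$, Lemma \ref{slopes} now yields
\[
\frac1q\sum_{x\in\FQ}\PP(E_x\ge1)\le\frac12+O(q^{-1/2}).
\]
By the same lemma, a slope is missing or a vector is zero with probability $O(1/q)$. Finally, the expected number of members of the cell with $\ord_xf>\nu_x$ is at most $3q\eps$, so there are more than $30$ of them with probability at most $q\eps/10$. Altogether, $\alpha$ is perfect at $x$ with probability at least $2/5-O(q^{-1/2})$.
\end{proof}

\begin{remark}\label{even}
The parity of $q$ was used only in Lemma \ref{nuclei}. When $q$ is even, $\FQ^2$ contains a hyperoval, that is, a set $S$ of $q+2$ points meeting each line in zero or two points. Identify the polynomials of degree at most $k$ with $\FQ^{k+1}$, and take $\cR=S\times\FQ^{k-1}$. Every line through a point of $\cR$ contains another, so none of these $q^k+2q^{k-1}$ runners is $k$-lonely. In characteristic two, then, even Corollary \ref{weak} would have very little room to spare.
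\end{remark}

\section{Speeds of linear size}\label{lowdegree}

In this section we prove Theorem \ref{low}. What we need is the following complement to Proposition \ref{exact}.

\begin{prop}[Small surplus implies almost linear]\label{stability}
There is an absolute constant $c_1>0$ such that the following holds. Let $\cF$ be a normalised small covering whose surplus satisfies $1\le n<k$ and $n\le c_1q^{1/5}$. Then $\cF$ leaves at most $\rho_0q^k$ holes in some $(k+1)$-dimensional subspace of $H_D$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{low}, assuming Proposition \ref{stability}]
Take $c=\min\{c_1/2,1/3\}$, and put $n_0=c\min\{k,q^{1/5}\}$. Suppose that $\delta(\cF)<q^{-k}$, so that $\cF$ is a small covering, of surplus $n$ say. By \eqref{excess} and \eqref{fewbad}, at least $q^k/200$ good elements have degree at most $k+n_0$. Any two of them have height at most $k+n_0$, and heights are unaffected by normalising. Lemma \ref{gcd} therefore forces $n\le2n_0$.

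After normalising, $\cF$ leaves at most $\rho_0q^k$ holes in a $(k+1)$-dimensional subspace of $H_D$. This follows from Proposition \ref{stability} if $n\ge1$, and from \eqref{fewbad} if $n=0$. By Proposition \ref{exact}, the original set $\cF$ is linear.
\end{proof}

We assume the hypotheses of Proposition \ref{stability} from now on, with $c_1\le1$. Our aim is to show that the projective line through two typical good elements lies almost entirely in $\cG$. For coprime forms $f,g\in\cG$ and a non-zero form $\Delta$ of degree at most $n$, define
\[
N(\Delta)=\#\{h\in\cG:\Delta h\in(f,g)\},
\]
where $(f,g)$ is the ideal of $\FQ[T,U]$ generated by $f$ and $g$. Then $N(1)$ counts the elements of $\cG$ in the span of $f$ and $g$, and $N(\Delta')\le N(\Delta)$ whenever $\Delta'\mid\Delta$.

\begin{lem}[A third runner]\label{third}
Let $f,g\in\cG$ be coprime.
\begin{enumerate}[(i)]
\item Conditionally on $f,g\in L(\alpha)$, there is a uniformly distributed $\Delta\in H_n$ such that $|L(\alpha)\cap\cG|=N(\Delta)$ whenever $\Delta\ne0$.
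\item Conditionally on $\alpha\in\ker(f)\cap\ker(g)$, there is a uniformly distributed $\Delta'\in H_{n-1}$ such that $\#\{h\in\cG:\alpha\in\ker(h)\}=N(\Delta')$ whenever $\Delta'\ne0$.
\item If $h$ is counted by $N(\Delta)$ for some $\Delta$, then there is a form $c_h$ such that $h$ is counted by $N(\Delta)$ precisely when $c_h\mid\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The graded ring $\FQ[T,U]/(f,g)$ is a complete intersection. Its part of degree $2D-2$ is one-dimensional, and multiplication into that part is a perfect pairing between degrees $j$ and $2D-2-j$; see \cite[Chapter 21]{Ei95}. Let $\sigma$ be a non-zero functional on the part of degree $2D-2$.

The condition $f,g\in L(\alpha)$ says that the restriction of $\alpha$ to $H_{D+k-2}$ vanishes on the ideal. This restriction is then $r\mapsto\sigma(\Delta r)$ for a unique $\Delta\in H_n$, which is uniformly distributed. An element $h\in\cG$ lies in the cell if and only if $\sigma(\Delta hH_{k-2})=0$, that is, $\Delta h\in(f,g)$. This proves (i), and (ii) is the same argument in degree $D+k-1$.

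For (iii), suppose that $\Delta_ih=a_if+b_ig$ for $i=1,2$. Then
\[
(a_1\Delta_2-a_2\Delta_1)f+(b_1\Delta_2-b_2\Delta_1)g=0.
\]
The coefficients have degree at most $2n<D$, so they vanish. All the triples $(\Delta,a,b)$ that arise are thus proportional, and hence are multiples of a single triple with no common factor. We take $c_h$ to be its first entry.
\end{proof}

\begin{lem}[Lines are nearly full]\label{lines}
If $(f,g)$ is a uniformly random coprime pair in $\cG$, then
\[
\EE\bigl(q-N(1)\bigr)_+\ll n^{5/2}q^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\Delta\in H_n$ and $\Delta'\in H_{n-1}$ be uniformly random non-zero forms, independent of the pair. By Lemma \ref{gcd}, there are $(1+O(q^{-1/2}))q^{2k}$ coprime pairs, and each has height $D>k$. Write $M_\cG$ and $X_\cG$ for the contributions of $\cG$ to $M$ and $X$. Summing Lemma \ref{third} over these pairs shows that, for any function $\varphi\ge0$,
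\begin{align*}
\EE\varphi(N(\Delta))&\le\bigl(1+O(q^{-1/2})\bigr)q^{-2}\,\EE\bigl(\min\{\Pi,M_\cG^2\}\varphi(M_\cG)\bigr),\\
\EE\varphi(N(\Delta'))&\le\bigl(1+O(q^{-1/2})\bigr)\,\EE\bigl(X_\cG(X_\cG-1)\varphi(X_\cG)\bigr).
\end{align*}
By \eqref{fewbad} we have $\EE(M-M_\cG)\ll1$. Lemma \ref{crowded} therefore gives
\begin{equation}\label{upper}
\PP\bigl(N(\Delta)>2q\bigr)\ll1/q,\qquad\EE\bigl(|N(\Delta)-q|\one_{N(\Delta)\le2q}\bigr)\ll1,
\end{equation}
while \eqref{excess} gives
\begin{equation}\label{lower}
\EE\frac1{N(\Delta')}\le\frac{1+O(q^{-1/2})}q.
\end{equation}

We now discard those $h$ for which $N(c_h)>2q$, and write $N^*$ for the resulting count. Thus $N^*$ agrees with $N$ wherever $N\le2q$. Moreover $N^*(\Delta)\le2q\,\tau(\Delta)$, where $\tau$ counts divisors up to scalars. The number of ordered factorisations of $\Delta$ into four factors, up to scalars, is at least $\tau(\Delta)^2$, so
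\[
\EE\tau(\Delta)^2\le\theta_n^{-1}\sum_{n_1+\cdots+n_4=n}\theta_{n_1}\theta_{n_2}\theta_{n_3}\theta_{n_4}\ll n^3.
\]
From \eqref{upper} and the Cauchy--Schwarz inequality we get
\begin{equation}\label{top}
\EE N^*(\Delta)\le q+O(n^{3/2}q^{1/2}).
\end{equation}

If $\ell$ is a random non-zero linear form, then the law of $\ell\Delta'$ is at most $n$ times that of $\Delta$. As $N(\Delta')\le N(\ell\Delta')$, it follows from \eqref{upper} that $N(\Delta')>2q$ with probability $O(n/q)$. The inequality $N\ge2q-q^2/N$ and \eqref{lower} now give
\begin{equation}\label{bottom}
\EE N^*(\Delta')\ge2q\,\PP\bigl(N(\Delta')\le2q\bigr)-q^2\,\EE\frac1{N(\Delta')}\ge q-O(q^{1/2}).
\end{equation}

A fixed form of degree $d<n$ is at least as likely to divide $\Delta$ as to divide $\Delta'$, because
\[
\frac{\theta_{n-d}}{\theta_n}\ge\frac{\theta_{n-d-1}}{\theta_{n-1}}.
\]
So if $N_0(\Delta)$ is the contribution to $N^*(\Delta)$ from those $h$ with $\deg c_h=n$, then \eqref{top} and \eqref{bottom} yield
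\begin{equation}\label{primitive}
\EE N_0(\Delta)\le\EE N^*(\Delta)-\EE N^*(\Delta')\ll n^{3/2}q^{1/2}.
\end{equation}

Finally, suppose that $\Delta$ is irreducible. If $N(\Delta)\le2q$ then $N(\Delta)=N(1)+N_0(\Delta)$, so in all cases
\[
\bigl(q-N(1)\bigr)_+\le|N(\Delta)-q|\one_{N(\Delta)\le2q}+N_0(\Delta)+q\one_{N(\Delta)>2q}.
\]
The form $\Delta$ is irreducible with probability $\gg1/n$, independently of the pair. The lemma follows on taking expectations and using \eqref{upper} and \eqref{primitive}.
\end{proof}

We finish with a standard argument, which goes back to Fournier \cite{Fo77}, showing that a set almost closed under addition is almost a group.

\begin{proof}[Proof of Proposition \ref{stability}]
Let $A=\FQ^\times\cG\subseteq H_D$, so that
\[
|A|=\bigl(1+O(1/q)\bigr)q^{k+1}.
\]
The sum of random non-zero multiples of coprime $f,g\in\cG$ lies in $A$ with probability $(N(1)-2)/(q-1)$. By Lemmas \ref{gcd} and \ref{lines}, the sum of two random elements of $A$ therefore lies in $A$ with probability $1-\eta$, where
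\[
\eta\ll n^{5/2}q^{-1/2}\le c_1^{5/2}.
\]
We choose $c_1$ so small that $20\eta\le\min\{1/10,\rho_0/2\}$.

For $z\in H_D$ put $\psi(z)=|A\setminus(A+z)|/|A|$. This function is subadditive and invariant under $\FQ^\times$, and its mean over $A$ is $\eta$. Hence the set $S=\{z:\psi(z)\le1/20\}$ contains at least $(1-20\eta)|A|$ elements of $A$. Since $\sum_z(1-\psi(z))=|A|$, and $\psi\le1/10$ on $V=S+S=S-S$, we have
\[
\tfrac9{10}|A|\le|V|\le\tfrac{10}9|A|<\tfrac32|S|.
\]

For $z\in V$ it follows that $|S\cap(S+z)|\ge2|S|-|V|>|S|/2$. So $S+z$ meets $S+z'$ for all $z,z'\in V$, which means that $z-z'\in V$. Thus $V$ is a group. Being invariant under $\FQ^\times$, it is a subspace, and its size shows that its dimension is $k+1$. It contains at least $(1-20\eta)|\cG|$ elements of $\cG$, so by \eqref{fewbad} the number of holes in $V$ is at most $(20\eta+5\eps)q^k\le\rho_0q^k$.
\end{proof}

\begin{thebibliography}{99}

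\bibitem{Al26} J. Allikvere, \emph{Fourteen and fifteen lonely runners}, arXiv:2609.02604.

\bibitem{Be25} B. Bedert, \emph{Riesz products and the lonely runner conjecture: a wider gap of loneliness}, arXiv:2511.16636.

\bibitem{BK82} A. Bichara and G. Korchm\'aros, \emph{Note on $(q+2)$-sets in a Galois plane of order $q$}, Ann. Discrete Math. \textbf{14} (1982), 117--121.

\bibitem{BP22} T. Bohman and F. Peng, \emph{Coprime mappings and lonely runners}, Mathematika \textbf{68} (2022).

\bibitem{CR19} S. Chow and L. Rimani\'c, \emph{Lonely runners in function fields}, Mathematika \textbf{65} (2019); arXiv:1711.01207.

\bibitem{Cu73} T. W. Cusick, \emph{View-obstruction problems}, Aequationes Math. \textbf{9} (1973), 165--170.

\bibitem{CG08} S. Czerwi\'nski and J. Grytczuk, \emph{Invisible runners in finite fields}, Inform. Process. Lett. \textbf{108} (2008), 64--67.

\bibitem{DN26} B. Dumitru and M. Nacu, \emph{The lonely runner conjecture for speeds slightly above twice the number of runners}, arXiv:2612.35780.

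\bibitem{Ei95} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics \textbf{150}, Springer, 1995.

\bibitem{Fo77} J. J. F. Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. \textbf{72} (1977), 383--397.

\bibitem{Ha60} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{Pe26} F. Peng, \emph{Reflections and lonely runners}, arXiv:2612.20846.

\bibitem{PS16} G. Perarnau and O. Serra, \emph{Correlation among runners and some results on the lonely runner conjecture}, Electron. J. Combin. \textbf{23} (2016), Paper 1.50.

\bibitem{PS24} G. Perarnau and O. Serra, \emph{The lonely runner conjecture turns 60}, arXiv:2409.20160.

\bibitem{Po22} C. Pomerance, \emph{Coprime matchings}, Integers \textbf{22} (2022).

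\bibitem{Se55} B. Segre, \emph{Ovals in a finite projective plane}, Canad. J. Math. \textbf{7} (1955), 414--416.

\bibitem{Ta18} T. Tao, \emph{Some remarks on the lonely runner conjecture}, Contrib. Discrete Math. \textbf{13} (2018).

\bibitem{Wi67} J. M. Wills, \emph{Zwei S\"atze \"uber inhomogene diophantische Approximation von Irrationalzahlen}, Monatsh. Math. \textbf{71} (1967), 263--269.

\end{thebibliography}

\end{document}
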